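\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Short proofs of Wolff--Denjoy theorems]{Short proofs of Wolff--Denjoy theorems in geodesic spaces and strictly convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Wolff--Denjoy theorem of Huczek and Wi\'{s}nicki for nonexpansive maps of proper geodesic spaces. For strictly convex domains carrying a metric with convex balls we give a second argument. It uses a fixed point of the mean of two iterates and needs neither horoballs nor geodesics. Both proofs also cover compact mappings in infinite dimensions.
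\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Wolff and Denjoy, all orbits of a fixed-point-free holomorphic self-map of the unit disc tend to one and the same point of the unit circle. Abate \cite{Ab} extended this to bounded strongly convex domains of $\mathbb{C}^{n}$, and Budzy\'{n}ska \cite{Bu} to bounded strictly convex ones (see \cite{AbRa} for a shorter proof and \cite{BKR} for Banach spaces). Beardon \cite{Be} and Karlsson \cite{Ka} obtained a metric version. It holds in a compactified proper metric space $(Y,d)$ provided that
\begin{equation}
d(x_{n},y_{n})-\max \{d(x_{n},w),d(y_{n},w)\}\rightarrow \infty
\tag{B}\label{B}
\end{equation}
whenever $w\in Y$ and the sequences $\{x_n\}$, $\{y_n\}$ have different limits on the boundary.

Huczek and Wi\'{s}nicki \cite{HW} brought these two lines of work together. Their main theorem \cite[Theorem 3.2]{HW} concerns proper geodesic spaces in which sequences at bounded distance have the same boundary limits, and in which the closures of the big horoballs with a given center have a single common point. They deduce \cite[Theorem 3.5]{HW} that in a geodesic space (\ref{B}) may be replaced by
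\begin{equation}
d(x_{n},y_{n})-d(y_{n},w)\nrightarrow -\infty .
\tag{B'}\label{Bp}
\end{equation}
This in turn gives a theorem for strictly convex domains with a complete geodesic metric whose balls are convex \cite[Theorem 4.5]{HW}, such as the Hilbert or the Kobayashi metric. The hard step is \cite[Lemma 3.1]{HW}. Given a sequence of exponents, it uses infinitely many nested subsequences and a diagonal argument to construct one point whose iterates, along some of these exponents, lie in a deep horoball.

In Section 3 we prove the main theorem without this construction. An inequality of Karlsson \cite{Ka} puts a whole orbit in a horoball of radius $0$. Moving each point of the orbit a distance $r$ towards the center puts it in the horoball of radius $-r$, and does not change the limit points on the boundary. The moved points need not form an orbit, but nothing requires them to. Apart from this we use only Ca\l ka's theorem, which is proved in a few lines in Section 2.

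The closest later work is a note of Nikolov and Sarkar \cite{NS}. In the setting of \cite[Theorem 4.5]{HW} they prove visibility, that is, boundedness of the Gromov product near each pair of distinct boundary points. They too select a point on a geodesic, and they use convexity only through (\ref{Bp}). They do not discuss iteration, but visibility implies (\ref{B}), so their argument followed by Karlsson's yields Theorems 3.5 and 4.5 of \cite{HW}; for the passage from visibility to iteration see also \cite{BM} and \cite[Section 4]{BO}. This is the shortest earlier route that we know, and for \cite[Theorem 3.5]{HW} taken alone its length is comparable to ours. It does not apply to the main theorem, whose hypotheses imply neither (\ref{Bp}) nor visibility (Example \ref{comb}).

Section 4 treats strictly convex domains by a different and more direct method. If an orbit had two limit points, then the mean of two suitable iterates would have a fixed point, and convexity of balls forces the orbit of such a point to be bounded. No horoballs, Gromov products or geodesics occur. We thus obtain \cite[Theorem 4.5]{HW} for all proper metrics with convex balls that induce the norm topology, and its Banach space version \cite[Theorem 5.4]{HW} without the assumption that the metric is quasi-geodesic. In Section 5 we adapt the proof from Section 3 to compact mappings of quasi-geodesic spaces, which gives \cite[Theorem 5.2]{HW}.

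\section{Preliminaries}

A self-map $f$ of a metric space $(Y,d)$ is \textit{nonexpansive} if it is $1$-Lipschitz. If one orbit of such a map is bounded, then all are. The space is \textit{proper} if its closed balls $\bar{B}(x,r)$ are compact, and \textit{geodesic} if any two points $x,y$ are the ends of an isometric copy of $[0,d(x,y)]$. The word `bounded', applied to subsets of $Y$, always refers to $d$.

We keep the numbering of the axioms in \cite{HW}, where Axiom 2 is condition (\ref{B}).

\medskip\noindent\textbf{Axiom 1}. $Y$ is topologically embedded as an open dense set in a compact metric space $(\overline{Y},\overline{d})$, and $d(x_{n},w)\rightarrow\infty$ whenever $x_n,w\in Y$ and $\{x_{n}\}$ tends to a point of $\partial Y=\overline{Y}\setminus Y$.

\medskip\noindent\textbf{Axiom 3}. For $x_n,y_n,w\in Y$, the conditions $x_{n}\rightarrow\xi\in\partial Y$ and $d(x_{n},y_{n})-d(y_{n},w)\rightarrow-\infty$ imply $y_{n}\rightarrow\xi$.

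\medskip\noindent\textbf{Axiom 4}. For $x_n,y_n\in Y$, the conditions $x_{n}\rightarrow\xi\in\partial Y$ and $\sup_n d(x_{n},y_{n})<\infty$ imply $y_{n}\rightarrow\xi$.

\medskip
Under Axiom 1, passing to subsequences that converge in $\overline{Y}$ shows that $Y$ is proper and that Axiom 3 is a restatement of (\ref{Bp}).

Abate's \textit{big horoball} \cite{Ab} with center $\zeta\in\partial Y$, pole $w\in Y$ and radius $r\in\mathbb{R}$ is
\[
F_{w}(\zeta,r)=\Big\{y\in Y:\liminf_{Y\ni v\rightarrow\zeta}\,[d(y,v)-d(v,w)]\leq r\Big\}.
\]
Taking closures in $\overline{Y}$, put
\[
I(\zeta)=\bigcap_{r\in\mathbb{R}}\overline{F_{w}(\zeta,r)}.
\]
A change of pole alters the expression in square brackets by a bounded amount, so $I(\zeta)$ does not depend on $w$. Since $d(y,w)\geq -r$ for $y\in F_{w}(\zeta,r)$, we have $I(\zeta)\subset\partial Y$.

The next result is due to Ca\l ka \cite{Ca}. Our proof is a condensed form of Gou\"{e}zel's \cite[Lemma 2.6]{Go}, which is also the one presented in \cite{HW}.

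\begin{theorem}\label{calka}
Let $f$ be a nonexpansive self-map of a metric space and let $x_{n}=f^{n}(w)$, $n\geq0$, be an orbit whose bounded subsets are totally bounded. Then either $\{x_{n}\}$ is bounded or $d(x_{n},w)\rightarrow\infty$.
\end{theorem}

\begin{proof}
If $d(x_{n},w)\nrightarrow\infty$, then infinitely many terms lie in a set of diameter at most $1$. Starting the orbit at one of them, we may assume that $d(x_{s},w)\leq1$ for infinitely many $s$. Let $T=\{n:d(x_{n},w)\leq2\}$. By total boundedness we can fix such an $s$ so large that for each $n\in T$ there is $m<s$ with $d(x_{n},x_{m})\leq1$. Applying $f^{s-m}$ gives $d(x_{n+s-m},x_{s})\leq1$, whence $n+s-m\in T$. Thus every element of $T$ is followed by another one within $s$ steps. As $0\in T$, we get $d(x_{n},w)\leq2+s\,d(f(w),w)$ for all $n$.
\end{proof}

\section{Proper geodesic spaces}

The following is the main theorem of Huczek and Wi\'{s}nicki \cite[Theorem 3.2]{HW}.

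\begin{theorem}\label{main}
Let $(Y,d)$ be a geodesic space satisfying Axioms $1$ and $4$, such that $I(\zeta)$ has at most one point for each $\zeta\in\partial Y$. If $f:Y\rightarrow Y$ is nonexpansive and has unbounded orbits, then its iterates converge to a point $\xi\in\partial Y$, uniformly on bounded subsets of $Y$.
\end{theorem}

\begin{proof}
Fix $w\in Y$ and put $x_{n}=f^{n}(w)$, $a_{n}=d(x_{n},w)$. By Theorem \ref{calka}, $a_{n}\rightarrow\infty$, so all limit points of $\{x_n\}$ lie in $\partial Y$. Following Karlsson \cite{Ka}, consider the infinitely many $n$ with $a_{n}=\max_{m\leq n}a_{m}$, and choose an infinite set $N$ of them along which $x_{n}$ tends to some $\zeta\in\partial Y$. Then
\begin{equation}\label{record}
d(x_{k},x_{n})\leq a_{n-k}\leq a_{n}\qquad(n\in N,\ k\leq n).
\end{equation}

Fix $r>0$ and $k$. For large $n\in N$, let $p_{n}$ be the point at distance $r$ from $x_{k}$ on a geodesic from $x_{k}$ to $x_{n}$. By (\ref{record}), $d(p_{n},x_{n})-d(x_{n},w)\leq-r$. Since $Y$ is proper, $\{p_{n}\}$ has a limit point $z_{k}\in Y$, and therefore
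\begin{equation}\label{push}
z_{k}\in F_{w}(\zeta,-r),\qquad d(z_{k},x_{k})=r.
\end{equation}

By Axiom 4, every limit point of $\{x_{k}\}$ is a limit point of $\{z_{k}\}$, and so lies in the closure of this horoball. As $r$ is arbitrary, it lies in $I(\zeta)$. Hence $\{x_{k}\}$ has only one limit point $\xi$, and $x_{k}\rightarrow\xi$ by compactness. Finally, if $\{y_{k}\}$ is any bounded sequence, then $d(f^{k}(y_{k}),x_{k})\leq d(y_{k},w)$, so $f^{k}(y_{k})\rightarrow\xi$ by Axiom 4. This is uniform convergence on bounded sets.
\end{proof}

The passage to Axiom 3 is made as in \cite[Lemma 3.4 and Theorem 3.5]{HW}.

\begin{corollary}\label{main2}
The conclusion of Theorem \ref{main} holds in every geodesic space satisfying Axioms $1$ and $3$.
\end{corollary}

\begin{proof}
If $x_{n}\rightarrow\xi\in\partial Y$ and $d(x_{n},y_{n})$ is bounded, then $d(y_{n},w)\rightarrow\infty$. So Axiom 3 implies Axiom 4. Given $\eta\in I(\zeta)$, choose $x_{n}\in F_{w}(\zeta,-n-1)$ with $\overline{d}(x_{n},\eta)<1/n$, and then $y_{n}\in Y$ with $\overline{d}(y_{n},\zeta)<1/n$ and $d(x_{n},y_{n})-d(y_{n},w)\leq-n$. Axiom 3 gives $\eta=\zeta$.
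\end{proof}

The following example shows that Theorem \ref{main} covers spaces in which (\ref{Bp}) and visibility both fail. It is not used in any proof.

\begin{example}\label{comb}
Give the comb
\[
Y=\big([1,\infty)\times\{0\}\big)\cup\bigcup_{n\geq1}\big(\{n\}\times[0,n^{2}]\big)
\]
its path metric, and let $\overline{Y}$ be the closure of its image in the plane under $(s,t)\mapsto(1/s,t/s^{2})$. Then Axiom 1 holds, with $\partial Y=\{0\}\times[0,1]$. Axiom 4 holds because two points at distance at most $c$ either lie on one tooth or both have height at most $c$. For $w=(1,0)$ and every $\zeta\in\partial Y$,
\[
F_{w}(\zeta,r)=\{(s,t)\in Y:t-s+1\leq r\},
\]
so $I(\zeta)=\{(0,0)\}$. Nevertheless, $x_{n}=(n,0)$ and $y_{n}=(n,n^{2})$ tend to different boundary points, while $d(x_{n},y_{n})-d(y_{n},w)=1-n$ and their Gromov product is
\[
\tfrac{1}{2}\big(d(x_{n},w)+d(y_{n},w)-d(x_{n},y_{n})\big)=n-1.
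\]
\end{example}

\section{Strictly convex domains}

This section is independent of Section 3. Let $D$ be a domain in a real or complex Banach space $V$, with norm closure $\overline{D}$. We assume that $D$ is \textit{strictly convex}, meaning that it contains the open segment between any two distinct points of $\overline{D}$. Let $d$ be a metric on $D$ that induces the norm topology. Convexity of its closed balls is expressed by
\begin{equation}
d(sx+(1-s)y,z)\leq\max\{d(x,z),d(y,z)\}
\tag{C}\label{C}
\end{equation}
for $x,y,z\in D$ and $s\in[0,1]$. A map into $V$ is \textit{compact} if its image is relatively compact in norm. We use Schauder's theorem: a continuous compact self-map of a nonempty closed convex subset of $V$ has a fixed point. In finite dimensions Brouwer's theorem suffices.

The proof rests on the following observation. Fixed points of convex combinations of iterates were studied in normed spaces by Kirk \cite{Ki}, and convex hulls of limit sets in Hilbert geometries by Nussbaum \cite{Nu}. We are not aware of an earlier proof of a Wolff--Denjoy theorem along the present lines.

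\begin{lemma}\label{mean}
Suppose that (\ref{C}) holds and $f:D\rightarrow D$ is nonexpansive. If $z=\frac{1}{2}(f^{k}(z)+f^{l}(z))$ for some $z\in D$ and $k,l\geq1$, then the orbit of $z$ is bounded.
\end{lemma}

\begin{proof}
Put $b_{n}=d(z,f^{n}(z))$. For $n\geq\max\{k,l\}$,
\[
b_{n}\leq\max\{d(f^{k}(z),f^{n}(z)),d(f^{l}(z),f^{n}(z))\}\leq\max\{b_{n-k},b_{n-l}\}.
\]
By induction, no $b_{n}$ exceeds the largest $b_m$ with $m<\max\{k,l\}$.
\end{proof}

\begin{theorem}\label{convex}
Let $D$ be a strictly convex domain in a Banach space $V$. Let $d$ be a metric on $D$ that induces the norm topology and whose closed balls are convex and closed in $V$. If $f:D\rightarrow D$ is compact, nonexpansive and has no fixed point, then its iterates converge in norm to a point $\xi\in\partial D$, uniformly on $d$-bounded sets.
\end{theorem}

\begin{proof}
Fix $w\in D$. The first two steps are standard (compare \cite[Section 4]{HW}).

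\textit{Step 1: the orbits are unbounded.} Suppose that $R=\sup_{n}d(w,f^{n}(w))$ is finite. The set
\[
A=\{x\in D:\limsup_{n\rightarrow\infty}d(x,f^{n}(w))\leq R\}
\]
contains $w$, is convex by (\ref{C}), and is mapped into itself by $f$. It is a closed subset of $\bar{B}(w,2R)$, hence closed in $V$. Schauder's theorem then gives a fixed point of $f$, contrary to the hypothesis.

Each closed $d$-ball meets $\overline{f(D)}$ in a compact subset of $D$. So Theorem \ref{calka} applies, and $d(f^{n}(w),w)\rightarrow\infty$. In particular, all limit points of $\{f^{n}(w)\}$ lie in $\partial D$.

\textit{Step 2: if $n_i\to\infty$ and $f^{n_{i}}(w)\rightarrow\xi$, then $f^{n_{i}}\rightarrow\xi$ uniformly on $d$-bounded sets.} Otherwise, after passing to a subsequence, there is a $d$-bounded sequence $\{y_{i}\}$ with $f^{n_{i}}(y_{i})\rightarrow\eta\in\overline{D}$ and $\eta\neq\xi$. The midpoints $m_{i}$ of $f^{n_{i}}(w)$ and $f^{n_{i}}(y_{i})$ tend to $\frac{1}{2}(\xi+\eta)\in D$, so they are $d$-bounded. By (\ref{C}), $d(m_{i},f^{n_{i}}(w))\leq d(y_{i},w)$. Hence $\{f^{n_{i}}(w)\}$ is $d$-bounded, which is false.

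\textit{Step 3: there is only one limit point.} Suppose that $\xi\neq\eta$ are limit points of $\{f^{n}(w)\}$. Let $B$ be a closed norm ball centered at $\frac{1}{2}(\xi+\eta)\in D$, with radius $\varepsilon>0$ so small that $B$ is a $d$-bounded subset of $D$. By Step 2 there are $k,l\geq1$ such that
\[
\Vert f^{k}(x)-\xi\Vert\leq\varepsilon\quad\mbox{and}\quad\Vert f^{l}(x)-\eta\Vert\leq\varepsilon\qquad(x\in B).
\]
The continuous compact map $\frac{1}{2}(f^{k}+f^{l})$ therefore sends $B$ into itself and has a fixed point. By Lemma \ref{mean} this point has a bounded orbit, contradicting Step 1.

Since $f$ is compact, $\{f^{n}(w)\}$ converges, and Step 2 finishes the proof.
\end{proof}

In finite dimensions we obtain \cite[Theorem 4.5]{HW} in a stronger form.

\begin{corollary}\label{finite}
Let $D$ be a norm-bounded strictly convex domain in a finite-dimensional normed space, and let $d$ be a metric on $D$ that induces the norm topology and satisfies (\ref{C}). Assume that $(D,d)$ is complete and geodesic or, more generally, proper. Then the iterates of every nonexpansive map $f:D\rightarrow D$ without fixed points converge to a point of $\partial D$, uniformly on $d$-bounded sets.
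\end{corollary}

\begin{proof}
The space $D$ is locally compact, and a complete locally compact geodesic space is proper by the Hopf--Rinow theorem \cite[Proposition I.3.7]{BrHa}. So the closed $d$-balls are compact, hence closed in $V$. Since $\overline{D}$ is compact, so is $f$, and Theorem \ref{convex} applies.
\end{proof}

The Hilbert and Kobayashi metrics satisfy these assumptions, so the corollary includes the theorems of Beardon \cite{Be} and Budzy\'{n}ska \cite{Bu} on strictly convex domains.

\section{Compact mappings of quasi-geodesic spaces}

As in \cite{HW}, \textbf{Axiom 1'} is Axiom 1 with the compactness of $\overline{Y}$ omitted. \textbf{Axioms 3'} and \textbf{4'} are Axioms 3 and 4 restricted to sequences $\{y_{n}\}$ that converge to some point of $\partial Y$. A map $f:Y\rightarrow Y$ is \textit{compact} if $f(Y)$ is relatively compact in $\overline{Y}$. For $\kappa\geq0$, the space $Y$ is \textit{$(1,\kappa)$-quasi-geodesic} if any two points are the ends of a curve $\gamma:[0,L]\rightarrow Y$ with
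\[
\big|\,d(\gamma(s),\gamma(t))-|s-t|\,\big|\leq\kappa\qquad(s,t\in[0,L]).
\]

For a domain in a Banach space $V$ and its norm closure, Axiom 1' implies that closed $d$-balls are closed in $V$. Thus \cite[Theorem 5.4]{HW} is already contained in Theorem \ref{convex}. The abstract result \cite[Theorem 5.2]{HW}, also in the more general form recorded in \cite[Theorem 3.1]{Hu}, needs one change in the proof of Theorem \ref{main}. As in \cite{HW}, we apply $f$ once to the auxiliary points in order to bring them into a compact set.

\begin{theorem}\label{compact}
Let $(Y,d)$ be a $(1,\kappa)$-quasi-geodesic space satisfying Axiom 1'. Assume either that Axiom 3' holds, or that Axiom 4' holds and $I(\zeta)$ has at most one point for each $\zeta\in\partial Y$. If $f:Y\rightarrow Y$ is compact, nonexpansive and has unbounded orbits, then its iterates converge to a point $\xi\in\partial Y$, uniformly on bounded subsets of $Y$.
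\end{theorem}

\begin{proof}
The proof of Corollary \ref{main2} shows that the first assumption implies the second. Let $K$ be the compact set $\overline{f(Y)}$. By Axiom 1', every bounded sequence in $K\cap Y$ has a limit point in $K\cap Y$. Moreover, Axiom 4 holds whenever $\{y_{n}\}\subset K\cap Y$. Indeed, its hypotheses give $d(y_{n},w)\rightarrow\infty$, so each limit point of $\{y_{n}\}$ in $K$ lies in $\partial Y$ and equals $\xi$ by Axiom 4'.

In particular, Theorem \ref{calka} applies, and we can choose $w$, $x_{n}$, $a_{n}$, $N$ and $\zeta$ as in the proof of Theorem \ref{main}. Fix $r>0$ and $k\geq1$. For $n\in N$ with $n\geq k$, let $\gamma_{n}:[0,L_{n}]\rightarrow Y$ be a $(1,\kappa)$-quasi-geodesic from $x_{k-1}$ to $x_{n-1}$. Then $L_{n}\rightarrow\infty$ and $L_{n}\leq a_{n-k}+\kappa\leq a_{n}+\kappa$. For large $n\in N$, the point $p_{n}=f(\gamma_{n}(r))\in K$ satisfies
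\[
d(p_{n},x_{k})\leq r+\kappa,\qquad d(p_{n},x_{n})\leq L_{n}-r+\kappa\leq a_{n}-r+2\kappa.
\]
Taking a limit point $z_k$ of $\{p_{n}\}$, we obtain in place of (\ref{push})
\[
z_{k}\in K\cap F_{w}(\zeta,2\kappa-r),\qquad d(z_{k},x_{k})\leq r+\kappa.
\]
The last paragraph of the proof of Theorem \ref{main} now applies word for word, because $x_{k}$, $z_{k}$ and $f^{k}(y_{k})$ all lie in $K$.
\end{proof}

\end{document}
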